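# Efficient Collaborative Communication Without the Exponential Blowup

Claude

*Autonomous unpublished manuscript*

### Via Adaptive Coarsening

## Abstract

Bedaywi, Emmons, Haghtalab and Russell showed that if a $k$-bit protocol achieves utility $\alpha$ in a two-agent game, then a protocol achieving $\alpha-\delta$ with $2^{O(k)}/\delta^2$ bits can be found in polynomial time. We replace the exponential by a polynomial in $k$ and in the total correlation $I_\mu$ of the observations. For two agents, $I_\mu$ is their mutual information.

- For any number $t$ of agents, a deterministic polynomial-time algorithm finds a protocol with utility at least $\alpha-\delta$ that sends $(t/\delta)^{O(1)}(1+I_\mu)^4k^3$ bits. The same bound holds when the benchmark is any partition into $2^k$ rectangles.
- For three agents, a polynomial dependence on $I_\mu$ is necessary. Even with $k=3$ and constant $\delta$, no efficient algorithm guarantees $O((1+I_\mu)^{1-\eta})$ bits for any $\eta>0$, unless NP has randomized quasi-polynomial-time algorithms.

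The main tool is a regularity lemma whose output is a shallow protocol tree, after which no $k$ further bits substantially change the expected rewards.

## 1 Introduction

When a short conversation suffices for a good decision, how much longer must it become if we also have to find it efficiently? And which feature of the problem is responsible for the overhead?

Bedaywi, Emmons, Haghtalab and Russell [BEHR26] studied the first question for two agents with a common objective. Their algorithm produces a protocol whose length is independent of the number of observations but exponential in the optimal length. They also proved that an exponential overhead is unavoidable for perfect play. That lower bound uses correlated observations, and they raised the possibility that independent observations are easier. They also asked whether adaptive protocols can outperform their non-adaptive one.

For the approximate guarantee of their main theorem, we answer both questions affirmatively.

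### 1.1 Our Model and Results

Each of $t\ge2$ agents privately sees one coordinate of $\omega=(\omega_1,\dots,\omega_t)\sim\mu$. After a public conversation, an observer chooses one of $m$ actions. Rewards are $\ell_2$-normalized, as in [BEHR26].

Let $CC_\alpha(G)$ be the fewest bits with which utility $\alpha$ can be reached. Let $N_\alpha(G)\le 2^{CC_\alpha(G)}$ be the fewest parts in a rectangular partition that supports utility $\alpha$. We measure dependence by
$$I_\mu=D(\mu\,\|\,\mu_1\otimes\cdots\otimes\mu_t).$$

**Theorem 1.1 (Theorem 4.1, informally).** *A policy with utility at least $\alpha-\delta$ and length at most*
$$(t/\delta)^{O(1)}\,(1+I_\mu)^4\,\log^3(2N_\alpha(G))\;\le\;(t/\delta)^{O(1)}\,(1+I_\mu)^4\,(1+CC_\alpha(G))^3$$
*can be found in deterministic polynomial time.*

With three agents, the correlation term cannot be dropped.

**Theorem 1.2 (Theorem 5.1, informally).** *Consider three-agent games with $CC_{0.9}(G)\le3$, and polynomial-time algorithms that guarantee utility $0.8$. No constant length can be guaranteed unless $\mathrm P=\mathrm{NP}$. Length $O((1+I_\mu)^{1-\eta})$ cannot be guaranteed unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$.*

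**Comparison to Regularity-Based Coarsening.** Theorem 4.1 of [BEHR26] gives $O(N\min\{m,N\}/\delta^2)$ bits, where $N=N_\alpha(G)$. For fixed $\delta$ and $t$, the bounds compare as follows.

| Setting | [BEHR26] | This paper |
|---|---|---|
| Two agents, independent observations | $O(N\min\{m,N\})$ | $O(\log^3N)$ |
| Two agents, any prior | $O(N\min\{m,N\})$ | $O((1+I_\mu)^4\log^3N)$ |
| Three or more agents, any prior | no bound | $O((1+I_\mu)^4\log^3N)$ |

The improvement is exponential whenever $I_\mu\le\mathrm{polylog}\,N$. One example is the standard Bayesian model in which signals are independent given a state $\Theta$ of small entropy, since then $I_\mu=\sum_{i\ge2}I(\omega_i;\omega_{<i})\le(t-1)H(\Theta)$.

For two agents with very large $I_\mu$ or very small $\delta$, the earlier bound can be smaller. Running both algorithms achieves the minimum.

### 1.2 Techniques and Proof Overview

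**Why the Cut Norm Is Not Enough.** A $k$-bit policy has up to $2^k$ rectangles. Controlling them through Frieze–Kannan regularity [FK99] requires accuracy $2^{-\Omega(k)}$, and hence exponentially many bits. We instead control the total variation distance on an entire partition.

**A Hidden Variable.** Alongside the protocol $T$, the algorithm builds a random variable $V$ that no agent observes. Initially $V$ is a one-bit sketch of the reward vector. The goal is to make every partition into $2^k$ rectangles nearly independent of $V$, given $T$.

**Two Ways to Make Progress.** If some partition detects correlation among the observations given $(V,T)$, we refine $V$ along dense rectangles. This lowers the conditional total correlation and costs no communication. If some agent has a $k$-bit message correlated with $V$, we extend $T$. This lowers $I(\omega;V\mid T)$ and cannot raise the total correlation. Both steps therefore occur only polynomially often. When neither applies, an elementary inequality for product measures gives the desired independence.

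**Finding the Steps.** Both steps use *sifting*, the dependent random choice technique of [KM23, KLM24], which was made algorithmic in [AFKLM24]. The running time is exponential only in our bound on the length of the protocol. If that time is not polynomial, the bound already allows the agents to reveal everything.

## 2 Preliminaries

### 2.1 The Communication Game

A game $G$ consists of a finite set $\Omega=\Omega_1\times\dots\times\Omega_t$, a distribution $\mu$ on $\Omega$, and a reward vector $r(\omega)=(r(a;\omega))_{a\in[m]}\in[-1,1]^m$. These are given as explicit rational tables. We keep the standing normalization of [BEHR26],
$$\mathbb E\,\|r(\omega)\|_2^2\le1 .$$
If this expectation is $s>1$, our results apply after rescaling, with $\delta/\sqrt s$ in place of $\delta$.

A *protocol tree* is a binary tree in which each internal node names an agent and a Boolean function of that agent's observation. A *policy* also assigns an action to each leaf. Its length is the depth of the tree, and its utility is its expected reward.

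A *rectangle* is a product set $B_1\times\dots\times B_t$. The leaves of a protocol tree form a rectangular partition. We identify a tree $T$, or a partition $\Pi$, with the random variable naming the part that contains $\omega$. The *partition number* $N_\alpha(G)$ is the smallest size of a rectangular partition $\Pi$ with $\mathbb E\max_a\mathbb E[r(a;\omega)\mid\Pi]\ge\alpha$.

### 2.2 Information

Logarithms are base two. We write $\|P-Q\|$ for total variation distance and $P^\Pi$ for the distribution that $P$ induces on the parts of $\Pi$. The conditional total correlation is
$$\mathrm{TC}(\omega\mid Y)=\sum_iH(\omega_i\mid Y)-H(\omega\mid Y)\ge0,$$
so $I_\mu=\mathrm{TC}(\omega)$. Besides Pinsker's inequality $D(P\|Q)\ge2\|P-Q\|^2$, we use three standard facts.

- **(F1)** If $\omega\sim P$ and $\nu$ is a product distribution, then $\mathrm{TC}(\omega)\le D(P\|\nu)$. The difference is $\sum_iD(P_i\|\nu_i)$.
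- **(F2)** If $M$ is a function of $(\omega_i,Y)$, then $\mathrm{TC}(\omega\mid Y,M)\le\mathrm{TC}(\omega\mid Y)$. Indeed, $H(\omega_i\mid Y)$ and $H(\omega\mid Y)$ both drop by $H(M\mid Y)$, and the other terms do not increase.
- **(F3)** $P\{x:P(x)>2^JQ(x)\}\le(D(P\|Q)+1)/J$. This follows from Markov's inequality, because the negative part of $\log(P/Q)$ has $P$-expectation at most $1$. It is the classical substate bound [JRS02].

## 3 Adaptive Coarsenings and Their Construction

### 3.1 Stable Trees and the Construction Theorem

We coarsen a game by averaging its rewards over the leaves of a protocol tree. The tree should leave little for a short continuation to discover.

**Definition 3.1 (Stable Tree).** A protocol tree $T$ is *$(k,\delta)$-stable* if every partition $\Pi$ obtained by cutting each leaf of $T$ into at most $2^k$ rectangles satisfies
$$\mathbb E\,\big\|\,\mathbb E[r\mid\Pi]-\mathbb E[r\mid T]\,\big\|_2\le\delta .$$

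**Theorem 3.2 (Shallow Stable Trees Can Be Found Efficiently).** *Given $G$, an integer $k\ge1$ and $\delta\in(0,1)$, a deterministic polynomial-time algorithm constructs a $(k,\delta)$-stable tree of depth at most $(t/\delta)^{O(1)}(1+I_\mu)^4k^3$.*

Sections 3.2–3.5 supply four lemmas, and Section 3.6 combines them. The notation $O^*(\cdot)$ hides factors polynomial in $t/\epsilon$, where $\epsilon$ is an accuracy parameter that will be of order $\delta^2$. An algorithm has *overhead* $F$ if its running time is at most $F$ times a fixed polynomial in its input length.

### 3.2 A Deterministic Sifting Lemma

Fix a product distribution $\nu$ on $X=X_1\times\dots\times X_t$ and a function $\rho:X\to[0,1]$. Write $\nu(f)=\mathbb E_\nu f$. A *soft rectangle* is a function $b(x)=\prod_ib_i(x_i)$ with $b_i:X_i\to[0,1]$. Its *measure* is $\nu(b)$, and its *density* is $\nu(\rho b)/\nu(b)$.

The next lemma is a weighted, $t$-dimensional variant of the sifting procedure of [AFKLM24].

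**Lemma 3.3 (Sifting).** *Let $\kappa,J\ge1$ be integers and $\eta\in(0,1/2]$. Put $p=\lceil2t\kappa/\eta\rceil$ and $\gamma=2^{-6pJ}$. With overhead $2^{O(t^3p^2J)}$, one can deterministically list rectangles $A_1\times\dots\times A_t$, all satisfying $\nu_i(A_i)\ge\gamma$ for every $i$, with the following property.*

*For every soft rectangle $b$ of measure at least $2^{-\kappa}$ and density $\theta\ge2^{-J}$, there is a listed rectangle for which each hybrid*
$$\mathbf 1_{A_1}\cdots\mathbf 1_{A_i}\,b_{i+1}\cdots b_t\qquad(1\le i\le t)$$
*has density at least $(1-\eta)\theta$.*

*Proof.* **Samples.** Let $\zeta=\gamma^t2^{-\kappa}/(4t^2p)$ and $s=\lceil\zeta^{-2}\rceil$. For each coordinate $l$, choose a prime $q_l\in[s|X_l|,\,2s|X_l|]$. By rounding probabilities, choose a map $h_l:\mathbb F_{q_l}\to X_l$ that sends the uniform distribution to within distance $\zeta$ of $\nu_l$.

A seed $(a,a')\in\mathbb F_{q_l}^2$ gives the sample $h_l(a+ja')$, $j\in[s]$, with empirical distribution $\hat\nu_l$. For a random seed the sample points are pairwise independent. Hence every $[0,1]$-valued $f$ satisfies $\mathbb E|\hat\nu_l(f)-\nu_l(f)|\le2\zeta$. Taking independent seeds and replacing one coordinate at a time gives
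$$\mathbb E\,|\hat\nu_{>i}(f)-\nu_{>i}(f)|\le2t\zeta\qquad\text{for every }f:X_{>i}\to[0,1].\tag{1}$$
For $i=t$, the set $X_{>i}$ is a single point.

**The list.** For every tuple of seeds, branch as follows for $i=1,\dots,t$. Given $A_{<i}=A_1\times\dots\times A_{i-1}$, define
$$f_y(x)=\mathbb E_\nu[\rho(x_{<i},x,y)\mid x_{<i}\in A_{<i}],\qquad x\in X_i,\quad y\in\operatorname{supp}\hat\nu_{>i}.$$
Try as $A_i$ every superlevel set of every product $f_{y_1}\cdots f_{y_p}$, keeping the sets of measure at least $\gamma$.

There are at most $|X|^2(2s)^{2t}$ tuples of seeds and at most $s^{tp}|X_i|$ choices at step $i$. Since $\log s=O(tpJ)$, the overhead is as claimed.

**Good seeds.** Fix $b$. Put
$$z_i=\nu_{>i}(b_{>i})\ge2^{-\kappa},\qquad F_i(x_{\le i})=\nu_{>i}\big(\rho(x_{\le i},\cdot)\,b_{>i}\big),\qquad D_i=F_i/z_i\in[0,1].$$
Hats denote the same quantities computed with $\hat\nu_{>i}$. By (1), some tuple of seeds satisfies
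$$\sum_i\big(|\hat z_i-z_i|+\mathbb E_\nu|\hat F_i-F_i|\big)\le4t^2\zeta .$$
For these seeds $\hat z_i>0$. The identity $z_i(\hat D_i-D_i)=(z_i-\hat z_i)\hat D_i+\hat F_i-F_i$ then gives
$$\mathbb E_\nu|\hat D_i-D_i|\le\gamma^t/p.\tag{2}$$

**A good branch.** Suppose that $A_{<i}$ has been chosen so that hybrid $i-1$ has density $\theta'\ge(1-\eta/t)^{i-1}\theta\ge2^{-J-1}$. Here hybrid $0$ is $b$ itself. Let $d,\hat d:X_i\to[0,1]$ be the averages of $D_i,\hat D_i$ over $A_{<i}$. The expectations below are under $\nu_i$. We have $\mathbb E[b_id]/\mathbb E[b_i]=\theta'$, and (2) gives $\mathbb E|\hat d-d|\le\gamma/p$.

Jensen's inequality gives $\mathbb E\,d^p\ge\mathbb E[b_id^p]\ge2^{-\kappa}\theta'^{\,p}$. Therefore
$$\mathbb E\,d^{p+1}\ge(\mathbb E\,d^p)^{1+1/p}\ge2^{-\kappa/p}\,\theta'\,\mathbb E\,d^p\ge\Big(1-\frac\eta{2t}\Big)\theta'\,\mathbb E\,d^p .$$
With $\phi=d-(1-\eta/t)\theta'\in[-1,1]$, this implies
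$$\mathbb E[d^p\phi]\ge\frac\eta{2t}\,2^{-\kappa}\,\theta'^{\,p+1}\ge2\gamma,\qquad\text{and hence}\qquad\mathbb E[\hat d^{\,p}\phi]\ge\gamma .$$

The function $\hat d$ is a convex combination of the functions $f_y$. So some product $f=f_{y_1}\cdots f_{y_p}$ has $\mathbb E[f\phi]\ge\gamma$. Since $f=\int_0^1\mathbf 1[f>\lambda]\,d\lambda$, some superlevel set $A_i$ has $\mathbb E[\mathbf 1_{A_i}\phi]\ge\gamma$. This set has measure at least $\gamma$, and hybrid $i$ has density $\mathbb E[d\mid A_i]\ge(1-\eta/t)\theta'$. Induction and $(1-\eta/t)^t\ge1-\eta$ finish the proof. ∎

### 3.3 Refining the Hidden Variable

The first kind of progress removes correlation that a small partition could detect.

**Lemma 3.4 (Splitting).** *Let $\omega\sim P$, and let $\nu$ be the product of the marginals of $P$. Let $k,J\ge1$ be integers, let $\epsilon\in(0,1)$, and put $\beta=P\{P>2^J\nu\}$. With overhead $2^{O^*(k^2J)}$, one can compute a number $\sigma\in[0,1]$ and a randomized function $U$ of $\omega$, taking at most $2^{O^*(kJ)}$ values, such that:*

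1. *$\mathrm{TC}(\omega\mid U)\le\mathrm{TC}(\omega)-\epsilon^2\sigma/36$;*
2. *every partition $\Pi$ into at most $2^k$ rectangles has $\|P^\Pi-\nu^\Pi\|\le\sigma+\beta+3\epsilon$.*

*Proof.* Start with $R=\{P\le2^J\nu\}$. Apply Lemma 3.3 to $\rho=2^{-J}\mathbf 1_R\,P/\nu$, taken to be $0$ where $\nu=0$, with $\kappa=k+\lceil\log(1/\epsilon)\rceil$ and $\eta=\epsilon/4$. If a listed rectangle $A$ satisfies
$$P(A\cap R)\ge(1+\epsilon/2)\,\nu(A),$$
record $A^u=A$ and $S^u=A\cap R$ under a new index $u\ge1$. Then remove $S^u$ from $R$ and repeat. Each repetition removes mass at least $\gamma^t$, so there are $2^{O^*(kJ)}$ repetitions.

Let $S=\bigcup_uS^u$, $\sigma=P(S)$ and $\lambda=\epsilon/6$. If $\omega\in S^u$, set $U=u$ with probability $\lambda$. In all other cases set $U=0$. Splitting off only a $\lambda$ fraction keeps the loss on the remainder of second order in $\lambda$.

*Part 1.* Apply (F1) with the product distribution $\nu(\cdot\mid A^u)$ when $U=u\ge1$, and with $\nu$ when $U=0$. The two likelihood ratios are
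$$\frac{P(\omega)}{\nu(\omega)}\cdot\frac{\nu(A^u)}{P(S^u)}\qquad\text{and}\qquad\frac{P(\omega)}{\nu(\omega)}\cdot\frac{1-\lambda\mathbf 1_S(\omega)}{1-\lambda\sigma}.$$
Consequently $(\mathrm{TC}(\omega\mid U)-\mathrm{TC}(\omega))\ln2$ is at most
$$-\lambda\sigma\ln(1+\epsilon/2)+\sigma(1-\lambda)\ln(1-\lambda)-(1-\lambda\sigma)\ln(1-\lambda\sigma).$$
The three terms are at most $-\lambda\sigma\epsilon/3$, $-\sigma\lambda(1-\lambda)$ and $\lambda\sigma$ respectively. These bounds sum to $-\epsilon^2\sigma/36$.

*Part 2.* We claim that at termination every rectangle $B$ satisfies
$$P(B\cap R)\le(1+\epsilon)\max\{\nu(B),2^{-\kappa}\}.\tag{3}$$
Suppose $B$ violates (3). If $\nu(B)<2^{-\kappa}$, enlarge it to the soft rectangle $\prod_i\max\{\mathbf 1_{B_i},z\}$, choosing $z\in[0,1]$ so that the measure is exactly $2^{-\kappa}$. In either case we have a soft rectangle of measure at least $2^{-\kappa}$ and density at least $(1+\epsilon)2^{-J}$. Since $(1-\epsilon/4)(1+\epsilon)\ge1+\epsilon/2$, Lemma 3.3 shows that the process would have continued.

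Summing (3) over the parts of $\Pi$ gives
$$\|P^\Pi-\nu^\Pi\|=\sum_{B\in\Pi}(P(B)-\nu(B))_+\le\sigma+\beta+\sum_{B\in\Pi}\big(\epsilon\nu(B)+2\cdot2^{-\kappa}\big)\le\sigma+\beta+3\epsilon.\qquad∎$$

### 3.4 Finding an Informative Message

The second kind of progress makes information about the hidden variable public. For jointly distributed $Y$ and $V$, write
$$\operatorname{dep}(Y,V)=\|P_{YV}-P_Y\otimes P_V\|.$$

**Lemma 3.5 (Speaking).** *Let $(X,V)\sim P$ and $\nu=P_X\otimes P_V$. Let $k,J\ge1$ be integers, let $\epsilon\in(0,1)$, and put $\beta=P\{P>2^J\nu\}$. With overhead $2^{O^*(k^2J)}$, one can compute a number $\sigma\in[0,1]$ and a deterministic function $M$ of $X$, taking at most $2^{O^*(kJ)}$ values, such that:*

1. *$I(M;V)\ge\epsilon^2\sigma/2$;*
2. *every function $M'$ of $X$ and independent randomness that takes at most $2^k$ values has $\operatorname{dep}(M',V)\le\sigma+\beta+2\epsilon$.*

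*Proof.* Let $R$ initially contain all values of $X$. Put $\rho(x,v)=2^{-J}P(x,v)/\nu(x,v)$ if $x\in R$ and $0<P(x,v)\le2^J\nu(x,v)$, and put $\rho(x,v)=0$ otherwise. Apply Lemma 3.3 in two dimensions, with $\kappa=k+2+2\lceil\log(1/\epsilon)\rceil$ and $\eta=\epsilon/4$.

Suppose that for some listed $A_1\times A_2$, the set $A=A_1\cap R$ satisfies
$$P_X(A)\ge\epsilon\gamma/2\qquad\text{and}\qquad\|P_{V\mid X\in A}-P_V\|\ge\epsilon/2.\tag{4}$$
Then record $A$, remove it from $R$, and repeat. There are at most $2/(\epsilon\gamma)$ repetitions.

Let $M$ name the recorded set containing $X$, with $M=0$ if there is none. Let $\sigma=\Pr[M\ne0]$. Part 1 follows from (4) and Pinsker's inequality.

For part 2, use the final set $R$. For each value $j$ of $M'$, define
$$b_j(x)=\Pr[M'=j\mid x]\,\mathbf 1_R(x),\qquad s_j=\mathbb E\,b_j(X),$$
$$C_j=\{v:\Pr[M'=j,V=v]>\Pr[M'=j]\,P_V(v)\}.$$
Discarding the events $X\notin R$ and $P>2^J\nu$ gives
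$$\operatorname{dep}(M',V)\le\sigma+\beta+\sum_je_j,\qquad\text{where }e_j=2^J\nu(\rho\,b_j\mathbf 1_{C_j})-s_jP_V(C_j).$$
It suffices to prove $e_j\le\epsilon(s_j+2^{-k})$ for every $j$.

Suppose this fails for some $j$. Since $e_j\le s_j$, we have $s_j>\epsilon2^{-k}$. Let $g=\max\{\mathbf 1_{C_j},\epsilon/4\}$ and $\bar g=\mathbb E\,g(V)$. The soft rectangle $b_jg$ has measure at least $2^{-\kappa}$. Its density $\theta$ satisfies
$$1\ge2^J\theta\bar g=\frac{2^J\nu(\rho\,b_jg)}{s_j}\ge P_V(C_j)+\epsilon\ge\bar g+\frac{3\epsilon}4 .$$
In particular $\theta\ge2^{-J}$. The first hybrid in Lemma 3.3 therefore supplies a listed set $A_1$, with $P_X(A_1)\ge\gamma$, such that $A=A_1\cap R$ obeys
$$\mathbb E[\mathbf 1_A(X)g(V)]\ge2^J\nu(\rho\,\mathbf 1_{A_1}g)\ge(1-\epsilon/4)\,2^J\theta\bar g\,P_X(A_1)\ge(\bar g+\epsilon/2)\,P_X(A_1).$$
Hence $P_X(A)\ge\epsilon\gamma/2$ and $\mathbb E[g(V)\mid X\in A]\ge\bar g+\epsilon/2$. So $A$ satisfies (4), which contradicts termination. ∎

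### 3.5 From Single Messages to Arbitrary Partitions

Two disjoint rectangles must be disjoint in some coordinate. This observation underlies the protocol of Aho, Ullman and Yannakakis [AUY83], and we need a quantitative form of it.

**Lemma 3.6 (One Agent at a Time).** *Let $(\omega,V)$ be jointly distributed. Let $\nu$ be the product of the marginals of $\omega$, and let $\nu_v$ be the product of its marginals given $V=v$. For a rectangular partition $\Pi$, put $M_i=\Pi(\omega_i,\omega'_{-i})$, where $\omega'\sim\nu$ is independent of $(\omega,V)$. Then*
$$\mathbb E_V\,\|\nu_V^\Pi-\nu^\Pi\|\le\sum_{i=1}^t\operatorname{dep}(M_i,V).$$

*Proof.* Fix $v$. For a part $B$ with $\nu(B)>0$, let $a_i(B)=\Pr[\omega_i\in B_i\mid v]/\Pr[\omega_i\in B_i]$. Then
$$\nu_v(B)=\nu(B)\prod_ia_i(B),\qquad\Pr[M_i=B\mid v]=\nu(B)\,a_i(B),\qquad\Pr[M_i=B]=\nu(B).$$
For probability distributions, $\|P-Q\|=\sum(Q-P)_+$. Summing over parts with $\nu(B)>0$, we obtain
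$$\|\nu_v^\Pi-\nu^\Pi\|=\sum_B\nu(B)\Big(1-\prod_ia_i(B)\Big)_+\le\sum_i\sum_B\nu(B)\,(1-a_i(B))_+=\sum_i\|P_{M_i\mid v}-P_{M_i}\|.$$
Now average over $v$. ∎

### 3.6 Proof of the Construction Theorem (Theorem 3.2)

**Parameters.** Put $K=\lceil8/\delta\rceil$, $\epsilon=1/(18K^2)$ and $\epsilon'=\epsilon/t$. Compute an integer $\bar I\in[I_\mu+2,\,I_\mu+4]$, and put $J=\bar I/\epsilon$. Let $\ell=O^*(kJ)$ be an integer such that the variable $U$ in Lemma 3.4 takes at most $2^\ell$ values. Finally, put
$$L=1+36\bar I\ell/\epsilon^3=O^*(k\bar I^2),\qquad J'=(L+1)/\epsilon'.$$

**The reward sketch.** Let $\xi\in\{\pm1\}^m$ consist of four-wise independent uniform signs. Draw it independently of $\omega$ from a standard sample space of size $\mathrm{poly}(m)$. The variable $Z=\langle\xi,r(\omega)\rangle$ has $\mathbb EZ^2\le1$. Let $\bar Z$ be $Z$ clipped to $[-K,K]$, and let $c\in\{\pm1\}$ be a random sign with $\mathbb E[c\mid\omega,\xi]=\bar Z/K$.

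The algorithm stores the joint distribution of $(\omega,V)$ as a table and never samples from it.

> **Algorithm 1: Adaptive Coarsening**
>
> Start with the one-leaf tree $T$ and $V=(\xi,c)$.
>
> 1. **Split.** Apply Lemma 3.4, with parameters $(k,J,\epsilon)$, to the law of $\omega$ given each value of $(V,T)$. If the resulting $\sigma$ has expectation at least $\epsilon$, replace $V$ by $(V,U)$ and return to step 1.
> 2. **Speak.** For each agent $i$, apply Lemma 3.5, with parameters $(k,J',\epsilon')$, to the law of $(\omega_i,V)$ given each leaf of $T$. If for some $i$ the resulting $\sigma$ has expectation at least $\epsilon'$, extend each leaf by having that agent send $M$, and return to step 1.
> 3. Output $T$.

Values of probability zero are skipped.

**Claim 3.7 (Depth).** *Algorithm 1 terminates with a tree of depth $O^*(k^3\bar I^4)$.*

*Proof.* We track
$$\Phi=\mathrm{TC}(\omega\mid V,T)\qquad\text{and}\qquad\Psi=I(\omega;V\mid T).$$
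Initially $\Psi\le1$, because $\xi$ is independent of $\omega$. Hence initially $\Phi\le I_\mu+1\le\bar I-1$.

A split lowers $\Phi$ by at least $\epsilon^3/36$. By (F2), a message does not raise $\Phi$. So there are at most $36\bar I/\epsilon^3$ splits.

A split raises $\Psi$ by at most $\ell$. A message is a function of $\omega$, so by the chain rule it lowers $\Psi$ by $I(M;V\mid T)\ge\epsilon'^3/2$. Thus $\Psi\le L$ throughout, and there are at most $2L/\epsilon'^3$ messages. Each has $O^*(kJ')$ bits, so the depth is $O^*(kL^2)=O^*(k^3\bar I^4)$. ∎

**Claim 3.8 (Stability).** *The output tree is $(k,\delta)$-stable.*

*Proof.* Let $\Pi$ be as in Definition 3.1. Write $P_{V,T}$ and $P_T$ for the conditional laws of $\omega$, and $\nu_{V,T}$ and $\nu_T$ for the products of their marginals.

By (F3), the quantity $\beta$ in step 1 has expectation at most $(\Phi+1)/J\le\epsilon$. No split was made in the last pass. Part 2 of Lemma 3.4, applied within each leaf, therefore gives
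$$\mathbb E\,\|P_{V,T}^\Pi-\nu_{V,T}^\Pi\|\le5\epsilon .$$

Since $I(\omega_i;V\mid T)\le\Psi\le L$, the quantity $\beta$ in step 2 has expectation at most $\epsilon'$ for every agent. No message was added in the last pass. Apply Lemma 3.6 within each leaf, and bound each of its terms by part 2 of Lemma 3.5. This gives
$$\mathbb E\,\|\nu_{V,T}^\Pi-\nu_T^\Pi\|\le t\cdot4\epsilon'=4\epsilon .$$

Thus $\mathbb E\|P_{V,T}^\Pi-\nu_T^\Pi\|\le9\epsilon$. By convexity, also $\mathbb E\|P_T^\Pi-\nu_T^\Pi\|\le9\epsilon$. Draw $\Pi'$ from $P_T^\Pi$, independently of $(\omega,V)$ given $T$. By the triangle inequality,
$$\|\operatorname{law}(V,\Pi)-\operatorname{law}(V,\Pi')\|\le18\epsilon=K^{-2}.\tag{5}$$

It remains to pass from the sketch to the rewards. Let $\Delta=\mathbb E[r\mid\Pi]-\mathbb E[r\mid T]$, which is a function of $\Pi$, and let $g(\Pi,\xi)=\operatorname{sign}\langle\xi,\Delta\rangle$.

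For a fixed vector $w$, four-wise independence gives $\mathbb E\langle\xi,w\rangle^2=\|w\|_2^2$ and $\mathbb E\langle\xi,w\rangle^4\le3\|w\|_2^4$. Hölder's inequality then gives $\mathbb E|\langle\xi,w\rangle|\ge\|w\|_2/\sqrt3$. Since $\xi$ is independent of $(\omega,\Pi')$,
$$
\begin{aligned}
\frac{\mathbb E\|\Delta\|_2}{\sqrt3}\le\mathbb E|\langle\xi,\Delta\rangle|
&=\mathbb E\big[Z\,(g(\Pi,\xi)-g(\Pi',\xi))\big]\\
&\le2\,\mathbb E|Z-\bar Z|+K\,\mathbb E\big[c\,g(\Pi,\xi)-c\,g(\Pi',\xi)\big]\\
&\le\frac2K+\frac2K .
\end{aligned}
$$
The last line uses $|Z-\bar Z|\le Z^2/K$, inequality (5), and the fact that $V$ determines $(\xi,c)$. Hence $\mathbb E\|\Delta\|_2\le4\sqrt3/K\le\delta$. ∎

**Running time.** The variable $V$ takes at most $\mathrm{poly}(m)\,2^L$ values. A split multiplies table entries by $0$, $1$, $\epsilon/6$ or $1-\epsilon/6$, so it adds only $O(\log(1/\epsilon))$ bits to each entry. Every call to Lemma 3.4 or 3.5 has overhead $2^{O^*(k^2J')}=2^{O^*(k^3\bar I^2)}$.

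We can therefore fix in advance a number $B=O^*(k^3\bar I^4)$ such that Algorithm 1 has overhead at most $2^B$ and outputs a tree of depth at most $B$.

- If $B<\sum_i\lceil\log|\Omega_i|\rceil$, then $2^B\le|\Omega|^2$, and Algorithm 1 runs in polynomial time.
- Otherwise, output the tree in which all agents reveal their observations. It has polynomial size and depth at most $B$, and it is trivially stable.

This proves Theorem 3.2. ∎

## 4 Communicating with Adaptive Coarsenings

The agents run a stable tree, and the observer chooses the action with the highest conditional expected reward at the leaf.

**Theorem 4.1 (Tractable Communication with Polynomial Blowup).** *There is a deterministic polynomial-time algorithm that takes a $t$-agent game $G$, a target $\alpha$ with $N_\alpha(G)<\infty$, and $\delta\in(0,1)$. It outputs a policy with utility at least $\alpha-\delta$ and length at most*
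$$(t/\delta)^{O(1)}\,(1+I_\mu)^4\,\log^3(2N_\alpha(G)).$$

*Proof.* For $k=1,2,\dots$, compute the tree $T$ of Theorem 3.2 and label each leaf with its best action. Evaluate the resulting policy, and stop once its utility is at least $\alpha-\delta$.

Suppose $2^k\ge N_\alpha(G)$. Let $\Pi$ be the common refinement of $T$ and a partition attaining $N_\alpha(G)$. Then $\Pi$ cuts each leaf into at most $2^k$ rectangles, so
$$\alpha\le\mathbb E\max_a\mathbb E[r(a;\omega)\mid\Pi]\le\mathbb E\max_a\mathbb E[r(a;\omega)\mid T]+\mathbb E\big\|\mathbb E[r\mid\Pi]-\mathbb E[r\mid T]\big\|_2 .$$
The first term on the right is the utility of our policy, and the second is at most $\delta$. The search therefore stops at some $k\le\log(2N_\alpha(G))\le\log(2|\Omega|)$. ∎

**Remark 4.2 (Adaptivity Is Necessary).** Consider the standard index game. One agent holds a uniform $x\in\{0,1\}^q$, the other holds an independent uniform $j\in[q]$, and only the action $x_j$ earns reward $1$. Here $I_\mu=0$ and $N_1(G)\le2q$.

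If the first agent's message does not depend on $j$, Fano's inequality shows that utility $0.9$ requires at least $(1-H(0.1))\,q$ bits. So every non-adaptive protocol, including that of [BEHR26], needs $\Omega(N_1(G))$ bits in this game. Theorem 4.1 uses $O(\log^3N_1(G))$.

## 5 The Computational Price of Correlation

For two agents, [BEHR26] gives a bound that does not depend on the prior. We now show that no such bound exists for three agents, and that a nearly linear dependence on $I_\mu$ is required.

**Theorem 5.1 (Three Agents Must Pay for Correlation).** *Suppose a polynomial-time algorithm outputs a policy with utility at least $0.8$ on every three-agent, two-action game with $CC_{0.9}(G)\le3$.*

1. *If these policies have length $O(1)$, then $\mathrm P=\mathrm{NP}$.*
2. *If they have length $O((1+I_\mu)^{1-\eta})$ for some $\eta\in(0,1)$, then $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$.*

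We rely on the following results. An instance of $\mathrm{3LIN}(\epsilon)$ is a system of equations over $\mathbb F_2$ in $n$ variables, with three variables per equation. The task is to distinguish systems that are at least $(1-\epsilon)$-satisfiable from those that are at most $0.6$-satisfiable.

- For every constant $\epsilon>0$, the problem is NP-hard [Hås01].
- For $\epsilon=(\log n)^{-d}$ with any constant $d$, it is NP-hard under randomized polynomial-time reductions [HKLT19].
- In the associated two-prover game, one prover gives a satisfying assignment to a random equation, the other assigns a random variable of that equation, and they win if they agree. For a system that is at most $0.6$-satisfiable, this game has value at most $13/15$. Its $u$-fold parallel repetition has value at most $2^{-2c_0u}$, for an absolute constant $c_0>0$ [Raz98].

The reduction distributes the three queries of the Hadamard-code verifier of [Kho01] among the agents.

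*Proof of Theorem 5.1.* **The game.** Draw a tuple $W$ of $u$ independent equations, with right-hand sides $e\in\mathbb F_2^u$. Let $U$ consist of one random variable from each equation. Index the coordinates of $\mathbb F_2^{3u}$ by the occurrences of variables in $W$.

Draw $x,s\in\mathbb F_2^u$ and $y\in\mathbb F_2^{3u}$ uniformly. Let $\tilde x\in\mathbb F_2^{3u}$ place $x$ at the positions of $U$ and be zero elsewhere. Let $\tilde s$ repeat $s_j$ at the three positions of equation $j$. The three observations are
$$(U,x),\qquad(W,y),\qquad(W,\;y+\tilde x+\tilde s).$$
For $a\in\mathbb F_2$, set $r(a;\omega)=\Pr[\langle s,e\rangle=a\mid\omega]$. These rewards are normalized. The game can be constructed in time $n^{O(u)}$, and $I_\mu\le\log|\Omega|=O(u\log n)$.

**Completeness.** Fix an assignment satisfying a $1-\epsilon$ fraction of the equations. Each agent sends the inner product of its vector with the corresponding restriction of this assignment. When all equations of $W$ are satisfied, the three bits sum to $\langle s,e\rangle$. Hence $CC_{0.9}(G)\le3$ provided $u\epsilon\le0.1$.

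**Soundness.** Suppose the system is at most $0.6$-satisfiable. Let $f_U$, $g_W$ and $h_W$ be the indicator functions of the three sides of a rectangle. Fourier expansion gives
$$\mathbb E\big[(-1)^{\langle s,e\rangle}f_U(x)\,g_W(y)\,h_W(y+\tilde x+\tilde s)\big]=\mathbb E_{W,U}\sum_{z\text{ satisfies }W}\hat f_U(z|_U)\,\hat g_W(z)\,\hat h_W(z).$$
By Cauchy–Schwarz and Parseval, the square of this quantity is at most
$$\mathbb E_{W,U}\sum_{z\text{ satisfies }W}\hat f_U(z|_U)^2\,\hat g_W(z)^2 .$$
Provers who sample their answers from $\hat g_W^2$ and $\hat f_U^2$, placing any leftover probability arbitrarily, win the repeated game with at least this probability. So the expectation on each rectangle has absolute value at most $2^{-c_0u}$.

Summing over leaves, a policy of length $B$ has utility at most $\frac12+2^{B-c_0u-1}$. This is below $0.8$ when $B\le c_0u-2$.

**Conclusion.** If the guaranteed length is at most $c_0u-2$, we can decide $\mathrm{3LIN}(\epsilon)$. Run the algorithm, and accept exactly when it returns a policy of length at most $c_0u-2$ and utility at least $0.8$.

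For part 1, take $u$ to be a large constant and $\epsilon=1/(10u)$.

For part 2, take $d\ge1/\eta$, $\epsilon=(\log n)^{-d}$ and $u=\lfloor(\log n)^d/10\rfloor$. The guaranteed length is $O((\log n)^{(d+1)(1-\eta)})=o(u)$, and the total running time is $2^{\mathrm{polylog}\,n}$. ∎

## 6 Additional Related Work

**One-way protocols and mutual information.** Kremer, Nisan and Ron [KNR99] related one-way communication under product distributions to VC dimension. Jain and Zhang [JZ09] extended this to correlated inputs, with a factor depending on the mutual information. Ghazi, Komargodski, Kothari and Sudan [GKKS16] proved an $O(k(1+I))$ bound for players who know slightly different functions, assuming that $k$-bit one-way protocols exist. Our benchmark allows arbitrary interaction. Bottesch, Gavinsky and Klauck [BGK15] studied distributional complexity as a function of the mutual information, and used the substate bound for this purpose.

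**From partitions to protocols.** If a partition into $N$ rectangles is *given*, two agents can identify their rectangle with $O(\log^2N)$ bits [AUY83]. Under product distributions, Harsha, Jain and Radhakrishnan [HJR16] obtained a nearly quadratic bound from the fractional partition bound, and Kol [Kol16] compressed a given protocol to a polynomial in its information cost. These results start from a good partition, fractional partition or protocol. Theorem 4.1 starts from the game alone. For independent observations and fixed $\delta$, it loses one further factor of $\log N$ relative to [AUY83].

**Regularity.** Entropy as a potential for regularity appears in Tao [Tao06]. The decomposition of a sparse graph into pieces without dense rectangles is central to [AFKLM24]. Such pieces need not be identifiable by a short conversation. This is why our construction keeps them in a hidden variable and uses a second potential to decide what the agents say.

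## 7 Discussion

With a fixed additive loss in utility, efficient protocol design can incur a superpolynomial blowup only when the observations are strongly correlated. Three questions remain open here.

**The exponents.** For three agents and fixed $k\ge3$, the optimal exponent of $I_\mu$ at accuracy $\delta=0.1$ lies between $1$ and $4$, under the assumption of Theorem 5.1. We prove no lower bound for two agents, and we do not know whether $k^3$ can be reduced to $O(k)$.

**Perfect play.** Our bound is polynomial in $1/\delta$. It therefore does not settle the question in [BEHR26] about exactly optimal play under product priors.

**Unnormalized rewards.** As in [BEHR26], rescaling general bounded rewards can cost a factor polynomial in $m$. It would be useful to know whether a polylogarithmic dependence on $m$ is compatible with a polynomial dependence on $k$.
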